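\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Stat}{Stat}
\newcommand{\fs}{\Vdash^{*}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{A short proof that diamond can fail at an inaccessible cardinal with diagonal stationary reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Neria proved that $\Diamond_\kappa$ can fail at a strongly inaccessible cardinal $\kappa$ at which every $\kappa$-sequence of stationary sets reflects diagonally. We give a short proof that assumes nothing about Radin forcing. A condition is a finite set of ordinals together with an open set containing it. One induction principle for finite sets gives both the Prikry property and the required information about stationary sets. The proof uses no fat trees, strong Prikry lemma, factorization or chain condition.
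\end{abstract}

\section{Introduction}

Recall that $\Diamond_\kappa$ asserts the existence of sets $d_\alpha\subseteq\alpha$, for $\alpha<\kappa$, such that $\{\alpha: d_\alpha=X\cap\alpha\}$ is stationary for every $X\subseteq\kappa$. We work from the following hypothesis.

\begin{quote}
(H)\quad $2^\kappa>\kappa^{++}$, and $\kappa$ is $\mu$-measurable: it is the critical point of an elementary embedding $j:V\to M$, with $M$ transitive, whose derived normal measure $\{X\subseteq\kappa:\kappa\in j(X)\}$ belongs to $M$.
\end{quote}

\begin{theorem}
Assume {\rm(H)}. There is a forcing extension in which:
\begin{enumerate}
\item $\kappa$ is strongly inaccessible;
\item $\Diamond_\kappa$ fails;
\item for every sequence $\langle S_i:i<\kappa\rangle$ of stationary subsets of $\kappa$, there is a regular uncountable $\delta<\kappa$ such that $S_i\cap\delta$ is stationary in $\delta$ for all $i<\delta$.
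\end{enumerate}
\end{theorem}

This gives the main theorem of Ben-Neria \cite[Theorem 1]{BN} at full strength. His ground model has $2^\kappa>\kappa^{++}$ and a measure sequence on $\kappa$ of length $\kappa^{++}$. The embedding that constructs such a sequence witnesses (H). So any hypermeasurability assumption that suffices there suffices here.

For a specific source of ground models, note that (H) holds if $\kappa$ is $(\kappa+2)$-strong and $2^\kappa=\kappa^{+++}$. Friedman and Honzik \cite{FH} show that under GCH every locally definable Easton function, for example $\alpha\mapsto\alpha^{+++}$, is realized as the continuum function on regular cardinals in a cofinality-preserving extension that preserves all strong cardinals. As in \cite{BN}, we quote the consistency of the ground model hypothesis. Everything else is proved below from the basic theory of normal measures and forcing.

\paragraph{Previous proofs.}
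Woodin used Radin forcing \cite{R} to make diamond fail at inaccessible, Mahlo and greatly Mahlo cardinals; see the account in \cite{BN}. Ben-Neria's proof of reflection starts from the general theory of Radin forcing \cite{G}. This includes factorization, the chain condition, Mitchell's theorem on the regularity of $\kappa$, and the strong Prikry lemma, which describes dense open sets by finite sequences of fat trees. He uses the trees to analyse names for clubs. He then constructs a ``stationary witness'' for each name for a stationary set, by a further tree argument.

Ben-Neria and Zhang \cite{BNZ} obtained a stronger compactness principle together with $\neg\Diamond_\kappa$. Their analysis imports the description of the club filter from \cite{BN}, and so also rests on fat trees. It uses factorization to reduce names to smaller Radin forcings. Benhamou and Zhang \cite{BZ} extended the analysis to higher orders of stationary reflection. We do not reprove these stronger conclusions.

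\paragraph{What is new.}
The contribution is the proof, which makes three simplifications.
\begin{itemize}
\item An induction principle for finite sets of ordinals (Lemma~\ref{induction}) replaces all the tree arguments. It is applied to one sentence in Lemma~\ref{prikry} and to one name for an ordinal in Lemma~\ref{bound}.
\item One diagonal intersection (Lemma~\ref{local}) replaces factorization and the reduction of names. There is only one forcing, and there are no intermediate models.
\item One criterion for stationarity (Lemma~\ref{stat}) applies both at $\kappa$ and below $\kappa$. It gives the regularity of $\kappa$ as well as reflection. Its hypothesis concerns a single finite set, so stationary witnesses need not be constructed.
\end{itemize}

Several ideas are borrowed. The forcing is a presentation of Mitchell's version \cite{M82} of Radin forcing. Lemma~\ref{coherent} is a standard maximality argument in the style of Mitchell \cite{M79}, and the inductive step of Lemma~\ref{prikry} is the usual one (see \cite{G}). The counting argument against diamond is Woodin's. The use of sets that lie in cofinally many measures, their connection with stationarity, and the choice of an index of cofinality $\kappa^+$ for reflection are due to Ben-Neria. Measures are separated by subsets of $\kappa$, much as in Lemma~\ref{separate}, in \cite{BN,BNZ}.

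\section{Measures}

We write $[f]_U$ for the object represented by $f$ in the transitive ultrapower by $U$. If $U$ is a normal measure on $\delta$ and $f(\alpha)\subseteq\alpha$ for all $\alpha$, then $[f]_U$ is the unique $X\subseteq\delta$ such that $f(\alpha)=X\cap\alpha$ for $U$-almost all $\alpha$.

\begin{lemma}\label{coherent}
Assume {\rm(H)}. There are sequences $u(\delta)=\langle U(\delta,\xi):\xi<o(\delta)\rangle$ of normal measures on $\delta$, for $\delta\le\kappa$ and possibly empty, such that $o(\kappa)=\kappa^{++}$ and
\[
[u\res\delta]_{U(\delta,\tau)}=u(\delta)\res\tau
\qquad\text{whenever }\delta\le\kappa\text{ and }\tau<o(\delta).
\]
\end{lemma}

\begin{proof}
Define $u\res\kappa$ by recursion. Call a sequence $w$ of normal measures on $\delta$ \emph{admissible} if its length is at most $2^{|\delta|}$ and $[u\res\delta]_{w(\tau)}=w\res\tau$ for all $\tau$ in its domain. By Zorn's lemma, let $u(\delta)$ be an admissible sequence that is maximal under end-extension.

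Let $j:V\to M$ witness (H), let $U$ be the derived measure, and put $w=j(u\res\kappa)(\kappa)$. In $M$, the sequence $w$ is maximal admissible at $\kappa$ with respect to $u\res\kappa$. Since $V_{\kappa+1}\subseteq M$, every normal measure $W$ on $\kappa$ in $M$ is one in $V$, and the two models compute $[u\res\kappa]_W$ in the same way.

The factor map $k:\Ult(V,U)\to M$ sends $\bar w=[u\res\kappa]_U$ to $w$. It fixes $\mathcal P(\kappa)$ and each of its elements, so it fixes every relation on $\mathcal P(\kappa)$ in its domain. In $\Ult(V,U)$, the object $\bar w$ is a sequence of at most $2^\kappa$ subsets of $\mathcal P(\kappa)$, so it is coded by such relations. Hence $\bar w=w$.

If $w$ had length less than $(2^\kappa)^M$, then $w^\frown\langle U\rangle$ would therefore be admissible in $M$, contrary to maximality. So $w$ has length $(2^\kappa)^M\ge 2^\kappa>\kappa^{++}$. Put $u(\kappa)=w\res\kappa^{++}$.
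\end{proof}

Fix such a \emph{coherent sequence} $u$. For $X\subseteq\kappa+1$ and $\delta\le\kappa$, let
\[
\tr_\delta(X)=\{\xi<o(\delta):X\cap\delta\in U(\delta,\xi)\}.
\]
Call $X$ \emph{$\delta$-full} if $\tr_\delta(X)=o(\delta)$, and \emph{$\delta$-null} if $\tr_\delta(X)=\emptyset$. If $o(\delta)=0$, every set is both. When $\cf o(\delta)>\delta$, call $X$ \emph{$\delta$-small} if $\tr_\delta(X)$ is bounded in $o(\delta)$, and \emph{$\delta$-large} otherwise. Call $A\subseteq\kappa+1$ \emph{open} if it is $\alpha$-full for every $\alpha\in A$. Finally, put
\[
X'=\{\alpha\le\kappa:X\text{ is not $\alpha$-null}\},\qquad
X^\circ=\{\alpha\in X:X\text{ is $\alpha$-full}\}.
\]
All these notions, and $\cf o(\delta)$, are always computed in the ground model $V$.

Coherence and \L o\'s's theorem give, for $\tau<o(\delta)$,
\begin{equation}\label{los}
[o\res\delta]_{U(\delta,\tau)}=\tau,\qquad
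[\alpha\mapsto\tr_\alpha(X)]_{U(\delta,\tau)}=\tr_\delta(X)\cap\tau .
\end{equation}
In particular,
\begin{equation}\label{derived}
\tr_\delta(X')=\{\tau<o(\delta):\tr_\delta(X)\cap\tau\ne\emptyset\}.
\end{equation}

We index families by finite tuples $x$ of ordinals and finite sets of ordinals, all less than $\kappa$. Such an $x$ is \emph{below} $\beta$ if every ordinal occurring in it is less than $\beta$. The diagonal intersection of sets $A_x$ is
\[
\{\beta\le\kappa:\beta\in A_x\text{ for all $x$ below }\beta\},
\]
and diagonal unions are defined dually. We use the following facts freely.
\begin{enumerate}
\item[(a)] By normality, if $A_x$ is $\delta$-full for all $x$ below $\delta$, then the diagonal intersection is $\delta$-full. Dually, diagonal unions of $\delta$-null sets are $\delta$-null. Finite and diagonal intersections of open sets are open.
\item[(b)] $X^\circ$ is open. Indeed, let $N$ be the complement of $X$, so that the complement of $X^\circ$ is $N\cup N'$. If $\alpha\in X^\circ$, then $N$ is $\alpha$-null, and by \eqref{derived} so is $N'$.
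\item[(c)] Suppose $\cf o(\delta)>\delta$. Finite and diagonal unions of $\delta$-small sets are $\delta$-small, by normality and because $\delta$ bounded subsets of $o(\delta)$ have a common bound. If $E$ is not $\delta$-null, then $\delta\setminus E'$ is $\delta$-small, by \eqref{derived}.
\end{enumerate}

\begin{lemma}\label{separate}
For each $\xi<\kappa^{++}$ there is $E\subseteq\kappa$ with $\tr_\kappa(E)=\{\xi\}$.
\end{lemma}

\begin{proof}
Recursively choose $x(\alpha)\subseteq\alpha$ for $\alpha<\kappa$, making it different from all the sets $[x\res\alpha]_{U(\alpha,\xi)}$, $\xi<o(\alpha)$, whenever this is possible. Put $x_\xi=[x]_{U(\kappa,\xi)}$. By coherence, in the ultrapower by $U(\kappa,\tau)$ the set $x_\tau$ is chosen to differ from all $x_\xi$ with $\xi<\tau$, if possible. It is possible, because the ultrapower contains $\mathcal P(\kappa)$ and $|\tau|<2^\kappa$. So the $x_\xi$ are distinct, and $E=\{\alpha<\kappa:x(\alpha)=x_\xi\cap\alpha\}$ works.
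\end{proof}

\section{The forcing}

A \emph{stem} is a finite set $s\subseteq\kappa$. Write $s^+=s\cup\{\kappa\}$. A \emph{condition} is a pair $(s,A)$, where $s$ is a stem and $A$ is an open set containing $s^+$. The condition $(t,B)$ extends $(s,A)$ if $t\supseteq s$ and $B\subseteq A$. Thus
\[
(s,A)\text{ and }(t,B)\text{ are compatible}\iff s\cup t\subseteq A\cap B.
\]
By (b), if $X\supseteq s^+$ is $\gamma$-full for all $\gamma\in s^+$, then $(s,X^\circ)$ is a condition.

Write $s\fs\varphi$ if some condition with stem $s$ forces $\varphi$. Conditions with the same stem have a common extension with that stem. So $s\fs\varphi$ and $s\fs\neg\varphi$ cannot both hold. Also, if $s\fs\varphi$ for every $s$, then every condition forces $\varphi$.

For a generic filter $G$, let $K$ be the union of the stems of its members. Then $s\subseteq K\subseteq A$ for all $(s,A)\in G$.

\begin{lemma}\label{club}
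$K$ is closed and unbounded in $\kappa$. If $X\subseteq\kappa$ is in $V$, then every limit point of $K\cap X$ lies in $X'$, and $K\cap X$ is bounded in $\kappa$ if and only if $X$ is $\kappa$-null.
\end{lemma}

\begin{proof}
If $X$ is not $\kappa$-null, then arbitrarily large elements of $A\cap X$ can be added to the stem of any condition $(s,A)$. So $K\cap X$ is unbounded.

Suppose $(s,A)$ forces that $\delta\le\kappa$ is a limit point of $K\cap X$. Let $N$ be the set of elements of $X\cap\delta$ above all elements of $s\cap\delta$. If $\delta\notin s^+$, or if $X$ is $\delta$-null, then $N$ is $\gamma$-null for every $\gamma\in s^+$. In that case $(s,(A\setminus N)^\circ)$ is an extension forcing $K\cap N=\emptyset$, a contradiction. So $\delta\in s^+\cap X'$. This proves the remaining assertions.
\end{proof}

\begin{lemma}[Induction on stems]\label{induction}
Let $Q$ be a set of stems such that:
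\begin{enumerate}
\item[\rm(i)] the conditions with stem in $Q$ are dense;
\item[\rm(ii)] $s\in Q$ whenever, for some $\gamma\in s^+$, the set $\{\beta<\gamma:s\cup\{\beta\}\in Q\}$ is not $\gamma$-null.
\end{enumerate}
Then every stem is in $Q$.
\end{lemma}

\begin{proof}
Suppose $s\notin Q$. For each stem $t$ with $s\cup t\notin Q$, put
\[
A_t=\{\beta<\kappa:s\cup t\cup\{\beta\}\notin Q\}\cup\{\kappa\}.
\]
This set contains $s^+$, and by (ii) it is $\gamma$-full for every $\gamma\in s^+$. The same is then true of the diagonal intersection $A$ of the $A_t$. For any stem $t\subseteq A$, adding its elements in increasing order shows that $s\cup t\notin Q$. So no extension of $(s,A^\circ)$ has its stem in $Q$, contrary to (i).
\end{proof}

\begin{lemma}[Prikry property]\label{prikry}
For every stem $s$ and sentence $\varphi$, either $s\fs\varphi$ or $s\fs\neg\varphi$.
\end{lemma}

\begin{proof}
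Apply Lemma~\ref{induction} to the set of stems satisfying the conclusion. Clause (i) is clear. For (ii), after possibly replacing $\varphi$ by $\neg\varphi$, we have $\gamma\in s^+$, a set $E\in U(\gamma,\xi)$, and conditions $(s\cup\{\beta\},A_\beta)$ forcing $\varphi$, for $\beta\in E$. We show that $s\fs\varphi$.

By normality, shrink $E$ so that it lies above $s\cap\gamma$ and there is $L\subseteq\gamma$ with $A_\beta\cap\beta=L\cap\beta$ for all $\beta\in E$. Then $L$ is $\beta$-full for all $\beta\in E$, so \eqref{los} shows that $\tr_\gamma(L)$ contains every index below $\xi$. By \eqref{derived}, $\tr_\gamma(E')$ contains every index above $\xi$. Therefore
\[
H=L\cup E\cup E'\cup[\gamma,\kappa]
\]
is $\gamma$-full. Moreover, $H$ contains each $\alpha\in s^+$ and is $\alpha$-full. For $\alpha>\gamma$ this is clear, and for $\alpha<\gamma$ it holds because $H\supseteq A_\beta\cap\beta$ for $\beta\in E$. Let $D$ be the diagonal intersection of the $A_\beta$. Then $(s,(D\cap H)^\circ)$ is a condition. We claim that it forces $\varphi$.

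Let $(t,B)$ extend it, and put $\alpha=\min(t^+\setminus L)$. Then $\alpha\le\gamma$, and $\alpha\in E\cup E'$ because $\alpha\in H$ and $\gamma\in E'$. If $\alpha\in E$, put $\beta=\alpha$. Otherwise $E$ is not $\alpha$-null while $B$ is $\alpha$-full, so we can choose $\beta\in B\cap E\cap\alpha$ above $t\cap\alpha$. In both cases $\beta\in B\cap E$, the elements of $t$ below $\beta$ lie in $L$, and those above $\beta$ lie in $D$. Hence $t\cup\{\beta\}\subseteq B\cap A_\beta$. So $(t,B)$ is compatible with a condition forcing $\varphi$, as required.
\end{proof}

The next lemma says that a true statement attached to $\alpha\in K$ can be forced without adding points above $\alpha$. The phrase ``all sufficiently large finite $t\subseteq Y$'' means all finite $t\subseteq Y$ containing some fixed finite subset of $Y$.

\begin{lemma}[Locality]\label{local}
Let $\langle\varphi_{i,\alpha}:i<\alpha<\kappa\rangle\in V$ be sentences of the forcing language. Every condition $(s,A)$ has an extension $(s,D)$ such that the following holds for every generic $G$ containing $(s,D)$. If $\alpha\in K$, $i<\alpha$ and $\varphi_{i,\alpha}$ is true in $V[G]$, then
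\[
s\cup t\cup\{\alpha\}\fs\varphi_{i,\alpha}
\quad\text{for all sufficiently large finite }t\subseteq K\cap\alpha .
\]
\end{lemma}

\begin{proof}
For $(i,t)$ below $\alpha$, choose a condition $(s\cup t\cup\{\alpha\},A_{i,t,\alpha})$ deciding $\varphi_{i,\alpha}$. Let $D$ be the intersection of $A$ with the diagonal intersection of the $A_{i,t,\alpha}$.

Given $G$, $\alpha$ and $i$ as in the statement, take $(v,B)\in G$ forcing $\varphi_{i,\alpha}$. Let $t$ be finite with $v\cap\alpha\subseteq t\subseteq K\cap\alpha$. Then $s\cup t\cup\{\alpha\}\subseteq K\subseteq B$. Also $v\subseteq A_{i,t,\alpha}$, since the elements of $v$ up to $\alpha$ lie in $t\cup\{\alpha\}$ and those above $\alpha$ lie in $D$. So the chosen condition is compatible with $(v,B)$, and it must decide $\varphi_{i,\alpha}$ positively.
\end{proof}

In applications we specify only the sentences that we need. Since the stem does not change, the lemma can be applied to several families in succession.

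\section{A criterion for stationarity}

\begin{lemma}\label{bound}
Let $\delta\le\kappa$ satisfy $\cf o(\delta)>\delta$, and let $\dot\nu$ be a name for an ordinal below $\delta$. For every stem $s$ with $\delta\in s^+$, the set
\[
Y_s=\{\alpha<\delta:s\cup\{\alpha\}\fs\alpha\le\dot\nu\}
\]
is $\delta$-small.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{induction} to $Q=\{s:\delta\notin s^+\text{ or $Y_s$ is $\delta$-small}\}$. In checking either clause we may assume $\delta\in s^+$.

For (i), suppose $(s,A)$ forces $\dot\nu=\nu$. Then $Y_s\cap A\subseteq\nu+1$. Since $A$ is $\delta$-full, $Y_s$ is $\delta$-null.

For (ii), suppose that $\gamma\in s^+$ and that
\[
E=\{\beta<\gamma:Y_{s\cup\{\beta\}}\text{ is $\delta$-small}\}
\]
is not $\gamma$-null. For $\alpha\in Y_s$, choose $(s\cup\{\alpha\},A_\alpha)$ forcing $\alpha\le\dot\nu$. Any $\beta\in A_\alpha\cap\kappa$ can be added to this stem, so
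\[
\beta\in A_\alpha\cap\kappa\ \Longrightarrow\ \alpha\in Y_{s\cup\{\beta\}}.
\]

If $\gamma>\delta$, then $\bigcap_{\alpha\in Y_s}A_\alpha$ is $\gamma$-full, by $\gamma$-completeness. It therefore contains some $\beta\in E$, and $Y_s\subseteq Y_{s\cup\{\beta\}}$ is $\delta$-small.

If $\gamma\le\delta$, then $A_\alpha\cap E\cap\alpha\ne\emptyset$ for all $\alpha\in Y_s$ outside a $\delta$-small set. Indeed, for $\gamma<\delta$ this holds whenever $\alpha>\gamma$, since $A_\alpha$ is $\gamma$-full. For $\gamma=\delta$ it holds whenever $\alpha\in E'$, since $A_\alpha$ is $\alpha$-full; and $\delta\setminus E'$ is $\delta$-small by (c). Every such $\alpha$ lies in the diagonal union of the $\delta$-small sets $Y_{s\cup\{\beta\}}$, $\beta\in E$. So $Y_s$ is $\delta$-small.
\end{proof}

For $\delta>0$, let $\Stat(S,\delta)$ say that for every $f:\delta\to\delta$ there is a nonzero $\alpha\in S\cap\delta$ with $f[\alpha]\subseteq\alpha$. This holds exactly when $\delta$ is a regular uncountable cardinal and $S\cap\delta$ is stationary in $\delta$.

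\begin{lemma}\label{stat}
Let $s$ be a stem, let $\delta\in s^+$ satisfy $\cf o(\delta)>\delta$, and let $\dot S$ be a name for a subset of $\kappa$. If
\[
Z=\{\alpha<\delta:s\cup\{\alpha\}\fs\alpha\in\dot S\}
\]
is $\delta$-large, then $s\fs\Stat(\dot S,\delta)$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{prikry} there are a condition $(s,A)$ and a name $\dot f$ for a function $\delta\to\delta$ such that $(s,A)$ forces that no nonzero element of $\dot S\cap\delta$ is closed under $\dot f$. By Lemma~\ref{bound},
\[
N=\{\alpha<\delta:s\cup t\cup\{\alpha\}\fs\alpha\le\dot f(i)\text{ for some $(i,t)$ below }\alpha\}
\]
is a diagonal union of $\delta$-small sets, so it is $\delta$-small. Choose a nonzero $\alpha\in(Z\cap A)\setminus N$. Some extension of $(s,A)$ with stem $s\cup\{\alpha\}$ forces $\alpha\in\dot S$, and hence forces that $\alpha\le\dot f(i)$ for some $i<\alpha$. Apply Lemma~\ref{local} to this condition and the sentences ``$\alpha\le\dot f(i)$''. It gives $\alpha\in N$, a contradiction.
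\end{proof}

\section{Proof of the theorem}

We show that every condition forces the three conclusions.

\subsection*{Inaccessibility}

Let $Z\subseteq\kappa$ be a $\kappa$-large set in $V$. Lemma~\ref{stat} gives $s\fs\Stat(\check Z,\kappa)$ for every stem $s$. So $\kappa$ is regular in $V[G]$, and every $\kappa$-large set is stationary there.

Suppose that $\kappa$ is not forced to be a strong limit. Then some condition $(s,A)$ forces that $\langle\dot x_\eta:\eta<\kappa\rangle$ are distinct subsets of some $\alpha<\kappa$. Extending the condition and increasing $\alpha$, we may assume $\alpha\in s$. Since $\kappa$ is inaccessible in $V$, there are $\eta\ne\zeta$ such that
\[
s\cup t\fs i\in\dot x_\eta\iff s\cup t\fs i\in\dot x_\zeta
\qquad\text{for all $(i,t)$ below }\alpha.
\]
By Lemma~\ref{prikry}, each such $s\cup t$ decides the two sentences in the same way. But Lemma~\ref{local}, applied to the sentences ``$i\in\dot x_\eta\mathbin{\triangle}\dot x_\zeta$'', gives $(i,t)$ below $\alpha$ with $s\cup t\fs i\in\dot x_\eta\mathbin{\triangle}\dot x_\zeta$. This is a contradiction.

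\subsection*{Failure of diamond}

Suppose $(s,A)$ forces that $\langle\dot d_\alpha:\alpha<\kappa\rangle$ is a diamond sequence. For each stem $t$, define in $V$
\[
g_t(\alpha)=\{i<\alpha:t\cup\{\alpha\}\fs i\in\dot d_\alpha\}.
\]
There are at most $\kappa^{++}<2^\kappa$ sets of the form $[g_t]_{U(\kappa,\xi)}$. Choose $X\subseteq\kappa$ different from all of them. Each set $\{\alpha<\kappa:g_t(\alpha)=X\cap\alpha\}$ is then $\kappa$-null, and so is their diagonal union $N$.

Extend $(s,A)$ by Lemma~\ref{local} for the sentences ``$\dot d_\alpha=\check X\cap\alpha$'', and let $G$ be a generic filter containing this extension. If $\alpha\in K$ is nonzero and above $s$, and $d_\alpha=X\cap\alpha$, then $t\cup\{\alpha\}\fs\dot d_\alpha=\check X\cap\alpha$ for some $t$ below $\alpha$. Thus $g_t(\alpha)=X\cap\alpha$, and $\alpha\in N$. But $K\cap N$ is bounded, by Lemma~\ref{club}. So $X$ is guessed at only boundedly many points of the club $K$, a contradiction.

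\subsection*{Reflection}

We first note that, for $Z\subseteq\kappa$ in $V$,
\begin{equation}\label{ground}
Z\text{ is stationary in }V[G]\iff Z\text{ is $\kappa$-large}.
\end{equation}
We have already proved the implication from right to left. Suppose instead that $\tr_\kappa(Z)\subseteq\xi<\kappa^{++}$. By Lemma~\ref{separate}, take $E$ with $\tr_\kappa(E)=\{\xi\}$. Then $Z\cap E'$ is $\kappa$-null, by \eqref{derived}. By Lemma~\ref{club}, the limit points of $K\cap E$ below $\kappa$ form a club contained in $K\cap E'$, and this club meets $Z$ in a bounded set. This proves \eqref{ground}.

Now let $(s,A)$ force that $\dot S_i$ is stationary in $\kappa$ for each $i<\kappa$. We find an extension that forces the required reflection. For $i<\kappa$ and a stem $t$, put
\[
Z(i,t)=\{\alpha<\kappa:t\cup\{\alpha\}\fs\alpha\in\dot S_i\},
\]
and call $(i,t)$ \emph{good} if $Z(i,t)$ is $\kappa$-large. Define in $V$
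\[
R=\{\delta<\kappa:t\cup\{\delta\}\fs\Stat(\dot S_i,\delta)\text{ for every good $(i,t)$ below }\delta\}.
\]

\medskip\noindent\textbf{Step 1: $R$ is $\kappa$-large.}
There are at most $\kappa$ good pairs. So there are unboundedly many $\tau<\kappa^{++}$ of cofinality $\kappa^+$ that are limit points of $\tr_\kappa(Z(i,t))$ for every good $(i,t)$. Fix such a $\tau$. Then $U(\kappa,\tau)$-almost every $\delta$ satisfies the following:
\begin{itemize}
\item $\cf o(\delta)>\delta$;
\item $Z(i,t)$ is $\delta$-large for every good $(i,t)$ below $\delta$;
\item $Z(i,t)\cap\delta\subseteq Z(i,t\cup\{\delta\})$ for every $(i,t)$ below $\delta$.
\end{itemize}
The first two properties follow from \eqref{los} and normality. For the third, choose a condition $(t\cup\{\alpha\},A_{i,t,\alpha})$ forcing $\alpha\in\dot S_i$ whenever $\alpha\in Z(i,t)$. The property holds for every $\delta$ in the diagonal intersection of the sets $A_{i,t,\alpha}$.

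If $\delta$ has all three properties and $(i,t)$ is good and below $\delta$, then $Z(i,t\cup\{\delta\})$ is $\delta$-large. Lemma~\ref{stat} gives $t\cup\{\delta\}\fs\Stat(\dot S_i,\delta)$. Hence $R\in U(\kappa,\tau)$, which completes Step 1.

\medskip
Extend $(s,A)$ by applying Lemma~\ref{local} to the two families ``$\alpha\in\dot S_i$'' and ``$\neg\Stat(\dot S_i,\alpha)$''. Let $G$ be any generic filter containing this extension, and work in $V[G]$.

\medskip\noindent\textbf{Step 2: for every $i<\kappa$ and finite $v\subseteq K$, there is a good $(i,t)$ with $v\subseteq t\subseteq K$.}
For each $\alpha\in S_i\cap K$ above $i$, $s$ and $v$, locality gives a finite $t_\alpha$ such that
\[
s\cup v\subseteq t_\alpha\subseteq K\cap\alpha
\quad\text{and}\quad\alpha\in Z(i,t_\alpha).
\]
By Fodor's lemma, $t_\alpha$ has a constant value $t$ on a stationary set. So $Z(i,t)$ is stationary, and $(i,t)$ is good by \eqref{ground}.

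\medskip\noindent\textbf{Step 3: a reflection point.}
Choose a set $t(i,v)$ as in Step 2 for each $(i,v)$. By Step 1 and \eqref{ground}, $R$ is stationary. So there is a nonzero $\delta\in R\cap K$ above $s$ such that $t(i,v)\subseteq\delta$ whenever $i<\delta$ and $v\subseteq K\cap\delta$ is finite.

Suppose $\Stat(S_i,\delta)$ fails for some $i<\delta$. By locality,
\[
t\cup\{\delta\}\fs\neg\Stat(\dot S_i,\delta)
\]
for all sufficiently large finite $t\subseteq K\cap\delta$. By the choice of $\delta$, the pair $(i,t)$ is good for one of these $t$. This contradicts $\delta\in R$.

Thus $\delta$ is regular and uncountable, and $S_i\cap\delta$ is stationary in $\delta$ for every $i<\delta$. The theorem is proved. \qed

\end{document}
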